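# A short proof of local well-posedness for the charge-free Euler–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houamed proved that the planar charge-free Euler–Maxwell system is locally well-posed for sub-luminal velocities with bounded vorticity and electromagnetic fields in $H^{3/2}$. We prove the full theorem by iterating one linear system, which is solved by explicit formulas. A single $L^2$ inequality gives both convergence and uniqueness. The proof needs no Littlewood–Paley or Calderón–Zygmund theory, no regularized nonlinear system, no bootstrap and no Aubin–Lions lemma. We also give a short proof of the companion norm inflation theorem for the charged system.

## 1. Introduction

### The system

We work on $\mathbb R^2$, with fixed $c,\sigma>0$. Write $a^\perp=(-a_2,a_1)$, $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. Let $\mathbb P$ be the orthogonal projection of $L^2$ onto divergence-free fields. The charge-free Euler–Maxwell system is

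$$
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla p=j\times B,\qquad j=\sigma\big(cE+\mathbb P(u\times B)\big),\\
\tfrac1c\partial_tE-\nabla\times B=-j,\qquad \tfrac1c\partial_tB+\nabla\times E=0.
\end{gathered}\tag{EM}
$$

Here $u$ and $E$ are planar and divergence-free, and $B=(0,0,b)$. Put $F=(E,b)$ and $\omega=\operatorname{curl}u$. For planar fields $w$ we have

$$
w\times B=-bw^\perp,\qquad w\cdot\nabla w=(\operatorname{curl}w)\,w^\perp+\tfrac12\nabla|w|^2,\qquad \operatorname{curl}\mathbb P(w^\perp)=\operatorname{div}w. \tag{1}
$$

After the pressure is eliminated, (EM) is therefore the case $v=u$ of the following system:

$$
\partial_tu=-\mathbb P\big(\omega v^\perp+bj^\perp\big),\tag{2a}
$$

$$
\partial_tE=-c\nabla^\perp b-cj,\qquad \partial_tb=-c\operatorname{curl}E,\tag{2b}
$$

$$
j=\sigma\big(cE-\mathbb P(bv^\perp)\big).\tag{2c}
$$

For a given field $v$, equations (2b)–(2c) are linear in $F$. Once they are solved, (2a) is linear in $u$.

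Let $Y$ be the space of divergence-free fields with finite norm

$$
\|v\|_Y=\|v\|_{H^1}+\|\operatorname{curl}v\|_\infty,\qquad\text{where }\ \|v\|_{H^1}^2=\|v\|_2^2+\|\operatorname{curl}v\|_2^2 .
$$

Let $Y_T$ be the set of $v\in C([0,T];L^2)$ that are bounded in $Y$. A *solution* on $[0,T]$ means a distributional solution with $\operatorname{div}u=\operatorname{div}E=0$ and

$$
u\in C([0,T];H^1),\qquad \omega\in L^\infty(0,T;L^2\cap L^\infty),\qquad F\in C([0,T];H^{3/2}).
$$

**Theorem 1.** *Let $u_0\in Y$ satisfy $\|u_0\|_\infty\le c-\delta$ with $\delta>0$. Let $F_0=(E_0,b_0)\in H^{3/2}$ satisfy $\operatorname{div}E_0=0$, and put $M=\|F_0\|_{H^{3/2}}$. There is $T>0$, depending only on $c,\sigma,\delta,\|u_0\|_Y$ and $M$, such that (EM) has exactly one solution on $[0,T]$ with these data. For $0\le t\le T$,*

$$
\|u(t)\|_\infty\le c-\frac\delta2,\qquad 
\|(u,F)(t)\|_2^2+\frac2\sigma\int_0^t\|j\|_2^2\,ds=\|(u_0,F_0)\|_2^2 .
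$$

*For every absolutely continuous curve $X:[0,T]\to\mathbb R^2$ with $\|\dot X\|_\infty\le c-\delta/2$,*

$$
\|\nabla b(t,X(t))\|_{L^2(0,T)}\le 3\,(c\delta)^{-1/4}M. \tag{3}
$$

As in [H], the trace in (3) is defined by smooth approximation; see Lemma 3.

### Previous results

For $F=0$, existence and uniqueness are due to Yudovich [Y]. Arsénio and Houamed [AH] proved global well-posedness for $F_0\in H^s$, $7/4<s<2$, and in an endpoint Besov space, when $c$ is large relative to the data.

Theorem 1 is due to Houamed [H, Theorem 2.1]. There it is stated with an energy inequality, and with $C_c\,\delta^{-1/2}$ in place of $3(c\delta)^{-1/4}$. Since $\delta\le c$, the statement above contains that of [H]. I know of no proof other than the one in [H].

Houamed's key observation is that the vorticity equation needs $\nabla b$ only along fluid trajectories, and that a plane wave decomposition controls it there. We keep this idea and prove the estimate in Lemma 3. Related estimates are due to Fang and Wang [FW] for stationary curves, and to Chen [C] for time-like curves in three dimensions.

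### What is new

The contribution is a simpler proof. Since we prescribe $v$, the trajectories are sub-luminal from the start. The linear system can then be solved directly at the regularity of the theorem, so smooth solutions are never needed.

| Step | In [H] | Here |
|---|---|---|
| Product law for Ohm's law | Paradifferential lemma quoted from [AH] | A weaker, sufficient bound from difference quotients |
| Uniform bounds | Dyadic energy estimates and a bootstrap on four quantities | Read off from the solution formulas |
| Existence | Global smooth theory for a mollified nonlinear system, then Aubin–Lions compactness | Geometric convergence of the iterates |
| Continuity of $u$ in $H^1$ | Renormalization of the limiting transport equation | Built into the construction |
| Uniqueness | Quoted from [AH] | The inequality already used for existence |

Estimating differences in $L^2$ is Yudovich's idea [Y]. Iterating on the transporting field, with a logarithmic cutoff tied to the iteration number, follows the treatment of the Euler equations by Marchioro and Pulvirenti [MP, Chapter 2].

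Besides Plancherel's theorem, Young's and Grönwall's inequalities, and $H^{3/2}\subset L^\infty$, we use one classical fact about ordinary differential equations. It is also used in [H]; see [MP, Chapter 2] or [MB, Chapter 8].

**Flow theorem.** *Let $v$ be bounded, continuous and divergence-free on $[0,T]\times\mathbb R^2$, with $|v(t,x+h)-v(t,x)|\le C|h|(1+|\log|h||)$. Then the problem $\partial_tX_t(a)=v(t,X_t(a))$, $X_0(a)=a$, has a unique solution. It is continuous in $(t,a)$, and each $X_t$ is a homeomorphism of $\mathbb R^2$ that preserves Lebesgue measure.*

## 2. Three lemmas

Write $f^\varepsilon=e^{\varepsilon^2\Delta}f$ for $\varepsilon>0$. Young's inequality gives

$$
\|\nabla^kf^\varepsilon\|_p\le C_k\varepsilon^{-k}\|f\|_p,\qquad \|\nabla^kf^\varepsilon\|_\infty\le C_k\varepsilon^{-k-1}\|f\|_2 .
$$

Everything we need about $Y$ follows from the splitting $v=v^\varepsilon+(v-v^\varepsilon)$.

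**Lemma 2.** *There is an absolute constant $C$ such that, for $v,w\in Y$, $b\in H^{3/2}$ and $\lambda\ge1$:*

(a) $\|v\|_\infty^2\le C\|v\|_2\|\operatorname{curl}v\|_\infty$;

(b) $|v(x+h)-v(x)|\le C\|v\|_Y\,|h|\,(1+|\log|h||)$;

(c) $\big|\int(\operatorname{curl}w)\,v^\perp\cdot w\big|\le C\|v\|_Y\big(\lambda\|w\|_2^2+e^{-\lambda}\|w\|_Y^2\big)$;

(d) $\|\mathbb P(bv^\perp)\|_{H^{3/2}}\le C\|v\|_Y\|b\|_{H^{3/2}}$.

*Proof.* Since $\Delta v=\nabla^\perp\operatorname{curl}v$, we have $\partial_\varepsilon v^\varepsilon=2\varepsilon\nabla^\perp(\operatorname{curl}v)^\varepsilon$. Hence

$$
\|\partial_\varepsilon v^\varepsilon\|_p\le C\|\operatorname{curl}v\|_p\quad(p=2,\infty),\qquad \|\partial_\varepsilon\nabla v^\varepsilon\|_\infty\le C\varepsilon^{-1}\|\operatorname{curl}v\|_\infty .
$$

Integrate the first bound from $0$ to $\varepsilon$. Integrate the second between $1$ and $\varepsilon$, using $\|\nabla e^\Delta v\|_\infty\le C\|v\|_2$. This gives

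$$
\|v-v^\varepsilon\|_p\le C\varepsilon\|\operatorname{curl}v\|_p,\qquad \|\nabla v^\varepsilon\|_\infty\le C(1+|\log\varepsilon|)\|v\|_Y . \tag{4}
$$

(a) Optimize $\|v\|_\infty\le C\varepsilon^{-1}\|v\|_2+C\varepsilon\|\operatorname{curl}v\|_\infty$ in $\varepsilon$.

(b) Use (4) with $p=\infty$ and $\varepsilon=|h|$.

(c) By (1) and integration by parts,

$$
\int(\operatorname{curl}w)\,v^\perp\cdot w=\int(w\cdot\nabla v^\varepsilon)\cdot w+\int(\operatorname{curl}w)\,(v-v^\varepsilon)^\perp\cdot w .
$$

The absolute value is at most $\|\nabla v^\varepsilon\|_\infty\|w\|_2^2+\|\operatorname{curl}w\|_\infty\|v-v^\varepsilon\|_2\|w\|_2$. Use (4) with $\varepsilon=e^{-\lambda}$.

(d) The field $\mathbb P(bv^\perp)$ is divergence-free and has $L^2$ norm at most $\|v\|_\infty\|b\|_2$. By (1), its curl is $v\cdot\nabla b$. So it suffices to bound $v\cdot\nabla b$ in $\dot H^{1/2}$. By Plancherel, $\|g\|_{\dot H^{1/2}}^2$ is a constant multiple of $\int\|g(\cdot+h)-g\|_2^2\,|h|^{-3}dh$. Therefore

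$$
\|v\cdot\nabla b\|_{\dot H^{1/2}}^2\le C\|v\|_\infty^2\|\nabla b\|_{\dot H^{1/2}}^2+C\|\nabla b\|_2^2\int_{\mathbb R^2}\frac{\|v(\cdot+h)-v\|_\infty^2}{|h|^3}\,dh .
$$

The last integral is at most $C\|v\|_Y^2$, by (b) for $|h|\le1$ and by (a) for $|h|>1$. ∎

**Lemma 3 (Maxwell's equations).** *Let $F_0\in H^{3/2}$ and $j\in L^1(0,T;H^{3/2})$, with $\operatorname{div}E_0=\operatorname{div}j=0$. Then (2b) has a unique solution $F\in C([0,T];H^{3/2})$ with $F(0)=F_0$ and $\operatorname{div}E=0$, and*

$$
\sup_t\|F(t)\|_{H^{3/2}}\le Q:=\|F_0\|_{H^{3/2}}+c\int_0^T\|j\|_{H^{3/2}}\,dt .
$$

*If $X$ is absolutely continuous and $\|\dot X\|_\infty\le m<c$, then $\nabla b^\varepsilon(t,X(t))$ converges in $L^2(0,T)$ as $\varepsilon\to0$. The limit, called the trace $\nabla b(t,X(t))$, has norm at most $(c^2-m^2)^{-1/4}Q$.*

*Proof.* Let $|D|=\sqrt{-\Delta}$. The map $F\mapsto z=b+i|D|^{-1}\operatorname{curl}E$ is an isometry from the real fields $F\in H^{3/2}$ with $\operatorname{div}E=0$ onto complex-valued $H^{3/2}$. It turns (2b) into $\partial_tz=ic|D|z+k$, where $k=-ic|D|^{-1}\operatorname{curl}j$ and $\|k\|_{H^{3/2}}=c\|j\|_{H^{3/2}}$. The unique solution is

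$$
z(t)=e^{ict|D|}\Big(z_0+\int_0^te^{-ics|D|}k(s)\,ds\Big). \tag{5}
$$

This proves the first assertion.

Next let $f\in\bigcap_nH^n$, possibly vector-valued, and let $\hat f$ be its unitary Fourier transform. In polar coordinates,

$$
e^{ict|D|}f(x)=\frac1{2\pi}\int_{\mathbb S^1}g_\theta(ct+\theta\cdot x)\,d\theta,\qquad g_\theta(s)=\int_0^\infty e^{irs}\hat f(r\theta)\,r\,dr .
$$

Plancherel's theorem on the line gives $\int_{\mathbb S^1}\|g_\theta\|_{L^2(\mathbb R)}^2\,d\theta=2\pi\|f\|_{\dot H^{1/2}}^2$. The phase $\phi_\theta(t)=ct+\theta\cdot X(t)$ has derivative at least $c-m>0$, and

$$
\int_{\mathbb S^1}\frac{d\theta}{\dot\phi_\theta}=\frac{2\pi}{\sqrt{c^2-|\dot X|^2}}\le\frac{2\pi}{\sqrt{c^2-m^2}} .
$$

Apply Cauchy–Schwarz in $\theta$ with weight $\dot\phi_\theta$, and then substitute $s=\phi_\theta(t)$:

$$
\int_0^T\big|e^{ict|D|}f(X(t))\big|^2dt\le\frac1{2\pi\sqrt{c^2-m^2}}\int_{\mathbb S^1}\!\int_0^T|g_\theta(\phi_\theta)|^2\,\dot\phi_\theta\,dt\,d\theta\le\frac{\|f\|_{\dot H^{1/2}}^2}{\sqrt{c^2-m^2}} .
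$$

Use this with $f=\nabla z_0^\varepsilon$ and $f=e^{-ics|D|}\nabla k^\varepsilon(s)$. Since $b=\operatorname{Re}z$, formula (5) and Minkowski's inequality give

$$
\|\nabla b^\varepsilon(t,X(t))\|_{L^2(0,T)}\le(c^2-m^2)^{-1/4}\Big(\|z_0^\varepsilon\|_{H^{3/2}}+\int_0^T\|k^\varepsilon\|_{H^{3/2}}\,ds\Big).
$$

The last bracket is at most $Q$. The same estimate applies to $b^\varepsilon-b^{\varepsilon'}$, and then the bracket tends to $0$ as $\varepsilon,\varepsilon'\to0$. So the traces converge. ∎

If $v\in Y_T$, then Lemma 2(a) applied to $v(t)-v(s)$ shows that $v\in C([0,T];L^\infty)$. For any solution of (2), the right-hand sides are thus continuous in time with values in $L^2$. Hence $(u,F)\in C^1([0,T];L^2)$, which justifies the energy computations below. In those computations the Maxwell terms cancel, because $\int E\cdot\nabla^\perp b=-\int b\operatorname{curl}E$.

**Lemma 4 (Differences).** *Let $(u,F)$ and $(\tilde u,\tilde F)$ solve (2) with coefficients $v,\tilde v\in Y_T$. Suppose that $u,\tilde u,v,\tilde v$ are bounded by $A$ in $Y$, and that $F,\tilde F$ are bounded by $A$ in $H^{3/2}$. There is $L=L(c,\sigma,A)>0$ such that $y=\|u-\tilde u\|_2^2+\|F-\tilde F\|_2^2$ satisfies*

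$$
y'\le L\big(\lambda y+\|v-\tilde v\|_2^2+e^{-\lambda}\big)\qquad\text{for every }\lambda\ge1. \tag{6}
$$

*Proof.* Put $w=u-\tilde u$ and $r=\tilde\omega(v-\tilde v)+bj-\tilde b\tilde j$. Subtracting the equations gives

$$
\tfrac12y'=-\int(\operatorname{curl}w)\,v^\perp\cdot w-\int r^\perp\cdot w-c\int(j-\tilde j)\cdot(E-\tilde E).
$$

By Lemma 2(a), (d) and $H^{3/2}\subset L^\infty$, the functions $v,\omega,b,j$ and $\tilde v,\tilde\omega,\tilde b,\tilde j$ are bounded pointwise in terms of $c,\sigma,A$. So $j-\tilde j$, and then $r$, have $L^2$ norm at most $C(\sqrt y+\|v-\tilde v\|_2)$. This bounds the last two integrals by $C(y+\|v-\tilde v\|_2^2)$. Lemma 2(c) bounds the first. ∎

## 3. Proof of Theorem 1

Let $T\le1$ and $R=\|u_0\|_Y+1$. Define

$$
K=\big\{v\in Y_T:\ \|v(t)\|_Y\le R\ \text{ and }\ \|v(t)\|_\infty\le c-\delta/2\ \text{ for all }t\big\}.
$$

This set contains the constant function $u_0$. It is closed in $C([0,T];L^2)$, since both norms are lower semicontinuous under $L^2$ convergence. In Steps 1–3, all constants and all smallness conditions on $T$ depend only on $c,\sigma,\delta,R,M$.

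In Steps 1 and 2 we fix $v\in K$ and solve (2) with data $(u_0,F_0)$.

**Step 1: the electromagnetic field.** By Lemma 2(d), Ohm's law (2c) defines a linear map $F\mapsto j$ with $\|j(t)\|_{H^{3/2}}\le C_1\|F(t)\|_{H^{3/2}}$. If $F\in C([0,T];H^{3/2})$ and $\operatorname{div}E=0$, then $j$ is divergence-free. It is also continuous in $L^2$, hence measurable in $H^{3/2}$.

Take $cC_1T\le\frac12$. By Lemma 3, the map sending $F$ to the solution of (2b) with this current is a $\frac12$-contraction. Its fixed point solves (2b)–(2c) and has $Q\le M+Q/2$. Thus

$$
\|F(t)\|_{H^{3/2}}\le Q\le2M,\qquad \|j(t)\|_\infty\le CM. \tag{7}
$$

For $m=c-\delta/2$ we have $c^2-m^2\ge c\delta/2$. So Lemma 3 shows that $b$ satisfies (3).

**Step 2: the velocity.** By Lemma 2(b) and the flow theorem, $v$ has a measure-preserving flow $X_t$. With $\omega_0=\operatorname{curl}u_0$, define $\zeta$ by

$$
\zeta(t,X_t(a))=\omega_0(a)-\int_0^t(j\cdot\nabla b)(s,X_s(a))\,ds. \tag{8}
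$$

The integrand is bounded by $CM^2$ in $L^2(da)$. The operators $f\mapsto f\circ X_t$ are unitary on $L^2$. They are strongly continuous in $t$, as one checks on continuous compactly supported $f$, and so are their inverses. Hence $\zeta\in C([0,T];L^2)$.

Because the flow preserves measure, $\nabla b^\varepsilon(s,X_s(a))\to\nabla b(s,X_s(a))$ in $L^2(ds\,da)$. Along a subsequence, the convergence holds in $L^2(ds)$ for almost every $a$. For those $a$, the composition in (8) is the trace of Lemma 3. Every trajectory has speed at most $c-\delta/2$, so (3) applies to it. With (7) and Cauchy–Schwarz in time we obtain

$$
\|\zeta(t)\|_2\le\|\omega_0\|_2+CM^2t,\qquad \|\zeta(t)\|_\infty\le\|\omega_0\|_\infty+CM^2\sqrt t. \tag{9}
$$

For $\varphi\in C_c^\infty$ we have $\int\zeta(t)\varphi\,dx=\int\zeta(t,X_t(a))\,\varphi(X_t(a))\,da$. The product rule in $t$ gives

$$
\int\zeta(t)\varphi=\int\omega_0\varphi+\int_0^t\!\!\int\big(\zeta\,v\cdot\nabla\varphi-\varphi\,j\cdot\nabla b\big).
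$$

Since $\operatorname{div}j=0$, this says that $\zeta(t)=\omega_0-\int_0^t\operatorname{div}(\zeta v+bj)\,ds$. Now define

$$
u(t)=u_0-\int_0^t\mathbb P\big(\zeta v^\perp+bj^\perp\big)\,ds .
$$

Then $\operatorname{div}u=0$, and $\operatorname{curl}u=\zeta$ by (1). So $u\in C([0,T];H^1)$, and $(u,F)$ is a solution of (2).

By (7) and (9), $\|u(t)-u_0\|_2\le Ct$. Together with (9) and Lemma 2(a), this gives

$$
\|u(t)\|_Y\le\|u_0\|_Y+C\sqrt t,\qquad \|u(t)-u_0\|_\infty\le C\sqrt t .
$$

Take $C\sqrt T\le\min(1,\delta/2)$. Then $u\in K$, so $\Phi v=u$ defines a map $\Phi:K\to K$.

**Step 3: existence.** Let $L$ be the constant of Lemma 4 for $A=\max(R,2M)$, and take $LT\le\frac14$. For $\lambda\ge1$ put

$$
d_\lambda(v,\tilde v)=\sup_{0\le t\le T}e^{-L\lambda t}\|v(t)-\tilde v(t)\|_2^2 .
$$

Then $\sup_t\|v-\tilde v\|_2^2\le e^{\lambda/4}d_\lambda(v,\tilde v)$. Multiply (6) by $e^{-L\lambda t}$ and integrate, using $y(0)=0$. We find that $\Phi$ is a contraction up to an exponentially small error:

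$$
d_\lambda(\Phi v,\Phi\tilde v)\le\tfrac14\big(d_\lambda(v,\tilde v)+e^{-\lambda}\big). \tag{10}
$$

Let $v_n=\Phi^nu_0$. By induction, $d_\lambda(v_{n+1},v_n)\le4^{-n}(2R)^2+e^{-\lambda}$ for all $n\ge0$ and $\lambda\ge1$. Choosing $\lambda=n$ gives

$$
\sup_t\|v_{n+1}-v_n\|_2^2\le(4R^2+1)\,e^{-3n/4}.
$$

So $v_n$ converges in $C([0,T];L^2)$ to some $u\in K$. Apply (10) to $u$ and $v_n$, and let $n\to\infty$. This gives $d_\lambda(\Phi u,u)\le e^{-\lambda}$, and hence $\sup_t\|\Phi u-u\|_2^2\le e^{-3\lambda/4}$ for every $\lambda\ge1$. Therefore $\Phi u=u$.

Steps 1 and 2 with $v=u$ now give a solution of (EM). It satisfies (3), and $\|u(t)\|_\infty\le c-\delta/2$ because $u\in K$. The energy identity follows from $u^\perp\cdot u=0$ and $\mathbb Pj=j$:

$$
\frac12\frac d{dt}\|(u,F)\|_2^2=-\int bj^\perp\cdot u-c\int j\cdot E=\int j\cdot\big(\mathbb P(bu^\perp)-cE\big)=-\frac1\sigma\|j\|_2^2 .
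$$

**Step 4: uniqueness.** Take any two solutions of (EM) on $[0,T]$; they need not be sub-luminal. Apply Lemma 4 with $v=u$, $\tilde v=\tilde u$ and a bound $A$ for these two solutions. It gives $y'\le L(2\lambda y+e^{-\lambda})$, so

$$
y(t)\le e^{2L\lambda t}\big(y(0)+e^{-\lambda}\big)\qquad\text{for every }\lambda\ge1 .
$$

If $y(0)=0$, letting $\lambda\to\infty$ shows that $y(t)=0$ for $t\le1/(4L)$. Finitely many repetitions cover $[0,T]$. This proves Theorem 1. ∎

The bounds (7) and (9) also give the continuity at zero data stated in the remark after Theorem 2.1 of [H].

## 4. The companion theorem for the charged system

This section is independent of the proof above. The *charged system* is (EM) with Ohm's law $j=\sigma(cE-bu^\perp)$ and no constraint on $\operatorname{div}E$. The next result is Theorem 2.2 of [H]. We use Houamed's radial symmetry, but in Cartesian form. This removes the regularity check at the origin, and the argument needs no finite speed of propagation.

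**Theorem 5.** *For all large $N$ there are smooth compactly supported data, with $u_0=0$ and $\|F_0\|_{H^{3/2}}\le CN^{-1/8}$, for which the charged system has a global smooth solution satisfying*

$$
\|\omega(N^{-1/8})\|_\infty\ge\sigma c\,N^{1/8},\qquad \sup_{0\le t\le N^{-1/8}}\|u(t)\|_\infty\le CN^{-7/8}.
$$

*Here $C$ is independent of $N$. The solution is unique in $C([0,T];H^1\cap L^\infty)$ for every $T$.*

*Proof.* Fix a radial $\chi\in C_c^\infty$ with $\chi(0)=1$. Put

$$
\eta=N^{-1/8},\qquad E_0(x)=N^{3/8}\chi(Nx)\,x,\qquad b_0=\eta\chi .
$$

By scaling, $\|F_0\|_{H^{3/2}}\le C\eta$ and $\|E_0\|_\infty\le CN^{-5/8}$.

Let $(\psi,\beta)$ solve

$$
\partial_t\psi=-c\beta-\sigma c^2\psi,\qquad \partial_t\beta=-c\Delta\psi,\qquad (\psi,\beta)|_{t=0}=(0,\chi).
$$

This is a damped wave equation with constant coefficients, independent of $N$. Its solution is global, radial, and smooth in $t$ with values in every $H^n$. Put $b=\eta\beta$. At each $x$, solve the linear ordinary differential equations

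$$
\partial_t\alpha=-bJ,\qquad\partial_t\gamma=-cJ,\qquad J=\sigma(c\gamma+b\alpha),\qquad(\alpha,\gamma)|_{t=0}=(0,1).
$$

The functions $\alpha,\gamma$ are global, smooth and radial. Also $\alpha^2+\gamma^2\le1$, because its time derivative is $-2J^2/\sigma$. Set

$$
u=\alpha E_0^\perp,\qquad E=\eta\nabla^\perp\psi+\gamma E_0 .
$$

Then $\operatorname{div}u=0$, and Ohm's law gives $j=\sigma c\eta\nabla^\perp\psi+JE_0$. Since $\operatorname{curl}(\gamma E_0)=0$, Maxwell's equations (2b) hold. Moreover,

$$
\partial_tu+u\cdot\nabla u+bj^\perp=u\cdot\nabla u-\sigma c\eta\,b\nabla\psi .
$$

The right side is a smooth field of the form $h(t,|x|)\,x$, so it is a gradient. Thus $(u,E,b)$ is a global smooth solution.

For $t\le\eta$ we have $|b|\le C\eta$ and $|J|\le C$. Hence $|\alpha|\le C\eta^2$ and $\gamma=1+O(\eta)$. In particular $\|u\|_\infty\le C\eta^2N^{-5/8}=CN^{-7/8}$.

At $x=0$ and for $t\le\eta$ we have $b=\eta(1+O(\eta))$ and $J=\sigma c+O(\eta)$. So $\alpha(\eta,0)=-\sigma c\eta^2(1+O(\eta))$. Now $\omega=\operatorname{div}(\alpha E_0)$, with $E_0(0)=0$ and $\operatorname{div}E_0(0)=2N^{3/8}$. For large $N$ it follows that

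$$
|\omega(\eta,0)|=2\sigma c\,N^{1/8}(1+O(\eta))\ge\sigma c\,N^{1/8}.
$$

Finally, let $(\tilde u,\tilde F)\in C([0,T];H^1\cap L^\infty)$ be another solution with the same data. Define $w$ and $y$ as in Lemma 4. The fields of both solutions are bounded, and so is $\nabla u$. Therefore

$$
\tfrac12y'=-\int(w\cdot\nabla u)\cdot w-\int(bj-\tilde b\tilde j)^\perp\cdot w-c\int(j-\tilde j)\cdot(E-\tilde E)\le C'y,
$$

where $C'$ depends on the two solutions. Grönwall's inequality gives $y=0$. ∎
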